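# Constrained Clustering with Any Number of Outliers

Claude

*Autonomous unpublished manuscript*

### (Removing *m* from the Parameter)

**Abstract.** In constrained $k$-median and $k$-means with outliers, we discard $m$ points and split the rest into $k$ clusters that obey side conditions, such as capacities or fairness. Jaiswal and Kumar reduced these problems to $((k+m)/\varepsilon)^{O(m)}$ outlier-free instances, which is efficient only when $m$ is very small. We show that for a broad class of constraints, $m$ need not be a parameter at all. The following guarantees hold for every $m$, with no constraint violated, in time that is fixed-parameter tractable (FPT) in $k$ and $\varepsilon$ alone.

- Ratios $1+2/e+\varepsilon$ for $k$-median and $1+8/e+\varepsilon$ for $k$-means in general metrics, with hard non-uniform capacities and lower bounds on cluster sizes. Under Gap-ETH, these are optimal even without constraints or outliers.
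- Ratio $1+\varepsilon$ in Euclidean spaces of any dimension, when each cluster has an *arbitrary*, center-dependent set of allowed sizes and label compositions, for a constant number of labels.
- Ratios $3+\varepsilon$ and $9+\varepsilon$ for the same arbitrary constraints in general metrics.

## 1 Introduction

The $k$-median and $k$-means problems ask for $k$ centers that minimize the sum of distances, or of squared distances, from the data points to their centers. Two additions to this model are common. *Outliers* let a solution ignore $m$ points, so that noise does not dictate the clustering. *Constraints* restrict the clusters, for instance by bounding their sizes or by prescribing the share of each demographic group.

The known FPT algorithms that combine the two pay heavily for the outliers. Agrawal, Inamdar, Saurabh and Xue [AISX23] removed outliers from unconstrained clustering at a cost exponential in $m$. Jaiswal and Kumar [JK23] did so for general constraints, with overhead $((k+m)/\varepsilon)^{O(m)}$. If even one percent of the data is noise, this overhead is exponential in the input size.

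Both papers close by asking about this cost. Jaiswal and Kumar ask how far their overhead can be lowered. Agrawal et al. ask whether the outlier-free guarantee for $k$-median can be matched in time FPT in $k$ and $\varepsilon$ alone. We answer the latter question affirmatively, and we do so in the constrained setting.

### 1.1 Preliminaries

We are given a set $X$ of points and a set $F$ of facilities with a metric $D$. Distinct elements may share a location. Let $n=|X|+|F|$ and $B(p,d)=\{x\in X: D(p,x)\le d\}$. Each point has one of $\ell$ labels. The *profile* $\mathrm{pr}(Y)\in\mathbb Z_{\ge0}^\ell$ of a set $Y\subseteq X$ counts its points of each label.

A solution consists of distinct centers $f_1,\dots,f_k\in F$ and a partition $X_0,X_1,\dots,X_k$ of $X$, where $X_0$ holds the outliers. Its cost is $\sum_{i\ge1}\sum_{x\in X_i}D^z(x,f_i)$, with $z=1$ for $k$-median and $z=2$ for $k$-means. To allow repeated centers, we copy the facilities. We consider two classes of constraints.

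- **Separable constraints.** There are sets $A_0$ and $A_i(f)$ of profiles, for $i\in[k]$ and $f\in F$, with polynomial-time membership tests. A solution is feasible if $\mathrm{pr}(X_0)\in A_0$ and $\mathrm{pr}(X_i)\in A_i(f_i)$ for all $i$. This covers fair, $l$-diverse, strongly private and colorful clustering, as well as facility-dependent lower and upper bounds.
- **Size constraints.** This is the special case $\ell=1$ with the conditions $|X_0|\le m$ and $b_i\le|X_i|\le u_i(f_i)$. It covers capacitated, $r$-gather and balanced clustering.

We write $\mathsf{opt}$ for the optimal cost. The following consequence of Minkowski's inequality is used several times.

**Fact 1.** *Suppose that nonnegative numbers $d_x$ satisfy $\sum_x d_x^z=O(1)$. Increase at most $M$ of them by at most $b$ each, where $Mb^z=O(u^2)$ and $u\le1$. Then $\sum_x d_x^z$ grows by $O(u)$.*

### 1.2 Our results

Our algorithms are randomized and succeed with probability at least $1/2$ on every feasible instance. Below, $h$ denotes a computable function.

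**Theorem 1 (Main Theorem).** *Clustering with size constraints and any number of outliers has a $\bigl(1+\frac{3^z-1}{e}+\varepsilon\bigr)$-approximation in time $h(k,\varepsilon)\,n^{O(1)}$. The ratio improves to $1+\varepsilon$ if the balls $B(f,d)$, for $f\in F$ and $d\ge 0$, have constant VC dimension.*

Under Gap-ETH, no FPT algorithm beats $1+(3^z-1)/e$ by a constant, even for the plain problems [CGKLL19]. So size constraints and outliers together do not change the FPT approximation threshold. The second part of the theorem applies to planar and minor-free graph metrics [CEV07].

**Theorem 2 (Main Theorem: labelled version).** *Clustering with separable constraints and any number of outliers has a $(3^z+\varepsilon)$-approximation in time $h(k,\ell,\varepsilon)\,n^{O(\ell)}$. The ratio improves to $1+\varepsilon$ if $X\cup F$ lies in a Euclidean space of any dimension.*

**Corollary 3.** *Suppose that centers may be placed anywhere in Euclidean space and that $A_i(f)$ does not depend on $f$. Then there is a $(1+\varepsilon)$-approximation in time $h(k,\ell,\varepsilon)\,|X|^{O(\ell+1/\varepsilon^2)}$.*

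Some restriction on $\ell$ is necessary. Given a Set Cover instance, create one facility per set, at mutual distance 1. At each facility, place one point for each element of its set, labelled by that element. Require that some point of every label be served. The optimum is zero exactly when $k$ sets form a cover, so any finite approximation is W[2]-hard when $\ell$ is unrestricted.

Our results have limits. They are direct algorithms, whereas [JK23] gives a black-box reduction. The function $h$ is a tower of exponentials of constant height. We do not treat general matroid constraints, the fault-tolerant objective, or the Ulam median.

### 1.3 Comparison with earlier work

Without outliers, Cohen-Addad and Li [CL19] gave FPT ratios $3+\varepsilon$ and $9+\varepsilon$ for capacitated clustering, and $1+\varepsilon$ in Euclidean spaces. Guarantees of this kind for other constraints appear in [GJK20, BFS21, BGI25].

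The extensions to outliers in [JK23, DGI23] take time exponential in $m$. The approach of [GJK20] has a factor $(k+m)^{O(k)}$, which for large $m$ is no better than trying all tuples of centers.In polynomial time, unconstrained clustering with outliers has constant-factor approximations [KLS18], and plain $k$-median has recently been approximated within $1+2/e+\varepsilon$ [OAI26]. Neither result handles constraints on the clusters. Table 1 in the Appendix summarizes the comparison.

We borrow several standard tools:

- the random partition of [CKR04], analyzed as in [MN07];
- color coding [AYZ95] and min-wise hashing [Bro97];
- the energy increment argument behind weak regularity [FK99];
- the idea of [CGKLL19] to combine $1-1/e$ coverage with a fallback at three times the distance.

### 1.4 Our Techniques

When $m$ is large, the optimal clusters may hold a vanishing fraction of the data, so sampling will not find them. Moreover, a single missing point can make a solution infeasible, while exact cluster sizes are too expensive to guess.

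We therefore transform an optimal solution, one distance scale at a time, into a solution that appears on a short list. At each stage, tight *parts* of centers are merged into larger groups. We choose radii $r<R$ with a bounded ratio, and look at the points served by a part.

- Points within distance $r$ may be very numerous. A random partition gives each part its own territory for them.
- Points beyond distance $R$ are so few that they can be reassigned freely within the group.
- Points in between cost the same up to a bounded factor, so approximate counts suffice for them.

The parts interact only through the last kind of points and through their total load. We preserve that load exactly, which lets us repair all counting errors with points that the group served before.

It remains to choose a replacement for each part. For size constraints, we choose the replacements one after another. Each must intersect all earlier choices in the same numbers as the unknown optimal part does. An energy argument shows that in some pass the choices overlap like independent random sets, which gives the factor $1-1/e$. For separable constraints, we hand out fractional shares of the points in advance. The choices then decouple, and dynamic programming meets the exact total.

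## 2 Algorithm

Assume $\varepsilon\le1$. A quantity is *bounded* if it is at most a computable function of $k$, $\ell$, $\varepsilon$ and, where relevant, the VC dimension. A probability is *noticeable* if its reciprocal is bounded. To *guess* is to choose uniformly from a bounded number of possibilities.

**Preprocessing.** Let $d_{\min}$ be the least positive distance (1 if there is none), and let $\xi=\varepsilon d_{\min}/(20n)$. Add $\xi$ to every distance between distinct elements. In the Euclidean case of Theorem 2, instead give each element a private extra coordinate equal to $\xi/2$.

A positive optimum grows by a factor $1+O(\varepsilon)$. A zero optimum becomes at most $d_{\min}^z/20$, so any 10-approximation then has original cost zero. We may thus assume that distinct elements have positive distance.

A bipartite matching tests whether it is feasible to serve no point. If it is not, then $\mathsf{opt}\in[d^z,nd^z]$ for some distance $d$. By trying polynomially many rescalings, we may assume $\mathsf{opt}\in[1/4,1]$.

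**Parameters.** For a small absolute constant $c>0$, set
$$\delta=c\varepsilon/k^3,\qquad J=\lceil80/\delta^2\rceil,\qquad K=16k\,2^J .$$
The stretch $\lambda$ and the target ratio $\alpha$ depend on the case.

| Case | $\lambda$ | $\alpha$ |
|---|---|---|
| Theorem 1, general metric | $3$ | $1+(\lambda^z-1)/e$ |
| Theorem 1, constant VC dimension | $1$ | $1+(\lambda^z-1)/e$ |
| Theorem 2, general metric | $3$ | $\lambda^z$ |
| Theorem 2, Euclidean | $1+\delta$ | $\lambda^z$ |

**Definition.** A *plan* on a nonempty set $C\subseteq[k]$ is a tuple $(g_i,\mathbf n_i)_{i\in C}$ of distinct facilities $g_i$ and profiles $\mathbf n_i\in A_i(g_i)$. Its *anchor* is $g_C=g_{\min C}$, and its *load* is $\sum_{i\in C}\mathbf n_i$.

> **Algorithm 1**
> 1. Let $\mathcal L_0$ consist of all plans on singletons with load at most $\mathrm{pr}(X)$.
> 2. For $j=1,\dots,k-1$, let $\mathcal L_j$ collect the outputs of $\mathrm{Combine}(\mathcal L_{j-1},\mathcal C,o,r,R,\mathbf w)$. Make $n$ times a sufficiently large bounded number of independent calls for every choice of:
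>    - a family $\mathcal C$ of disjoint nonempty subsets of $[k]$, called *parts*;
>    - a facility $o$ and a profile $\mathbf w\le\mathrm{pr}(X)$;
>    - powers of two $r<R\le K^{3k^2+2}r$, with $r$ within a factor $K$ of a distance between two facilities.
> 3. For each listed plan on $[k]$ with $\mathrm{pr}(X)-\sum_i\mathbf n_i\in A_0$, find a cheapest assignment with these centers and profiles by minimum-cost flow. Output the best one.

The subroutine uses the quantities
$$N=\delta^2/r^z,\qquad \tau=\delta^2/R^z,\qquad \theta=\tau/(k\ell N).$$
Note that $1/\theta$ is bounded.

> **Combine**$(\mathcal L,\mathcal C,o,r,R,\mathbf w)$
> 1. *Cells.* Guess $t\in[k]$ and order $X\cup F$ at random. Map each element to the first element within distance $2tr$ of it. The fibers of this map are the *cells*. They have diameter at most $4kr$.
> 2. *Colors.* Color the cells independently, using each color $C\in\mathcal C$ with probability $\theta$ and leaving the cell blank otherwise. The *kind* of a point is its label together with its cell's color (possibly blank).
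> 3. *Budgets.* For each part $C$, guess a multiple $\hat c_C\le11$ of $\delta/k$. Also guess vectors $\hat{\mathbf t}_C,\hat{\mathbf e}_C\in[0,2N]^\ell$ whose entries are multiples of $\theta N$.
> 4. *Options.* A plan on $C$ *fits* if $D(g_C,o)\le R$, its centers lie in one cell $Z$ of color $C$, and there are disjoint sets $P_i\subseteq Z\cap X$, for $i\in C$, with $\mathrm{pr}(P_i)\le\mathbf n_i$ and
> $$\sum_{i}\sum_{x\in P_i}D^z(x,g_i)\le\hat c_C,\qquad \sum_i\bigl(\mathbf n_i-\mathrm{pr}(P_i)\bigr)\le\hat{\mathbf t}_C,\qquad \mathrm{pr}\Bigl((Z\cap X)\setminus\bigcup_iP_i\Bigr)\ge\hat{\mathbf e}_C. \tag{1}$$
> This is tested by minimum-cost flow. The *options* of $C$ are the plans on $C$ in $\mathcal L$ that fit.
> 5. *Selection.* Use Algorithm 2 (for Theorem 1) or Algorithm 3 (for Theorem 2) to obtain one fitting plan per part, with total load $\mathbf w$. Output their union.

A call that cannot carry out some step outputs nothing. Centers of different parts lie in different cells, so every output is a plan.

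**What selection must achieve.** Split $(r,R]$ into a bounded number of intervals, each with endpoint ratio at most $1+\delta$. A *class* $a$ consists of a part $C(a)$, one such interval $(d_a^-,d_a]$, and a kind. Let $X^a$ be the set of points of that kind, and let $q$ be the number of classes, which is bounded. Define
$$\mathrm{Ring}_a(g)=\{x\in X^a:\ d_a^-<D(x,g)\le d_a\}.$$
For fixed $g$, different classes of one part have disjoint rings.

A *target* consists of one option per part, with anchors $o_C$ and total load $\mathbf w$, together with disjoint sets $S_a\subseteq\mathrm{Ring}_a(o_{C(a)})$ whose union $S$ has size at most $N$. The algorithm does not know the target.

Anchors $(g_C)$ *match* the target if there are disjoint sets $Y_a\subseteq X^a\cap B(g_{C(a)},\lambda d_a)$ with $|Y_a|\le|S_a|$ and
$$\sum_a\bigl(|S_a|-|Y_a|\bigr)\le\theta N,\qquad \sum_a\sum_{x\in Y_a}D^z(x,g_{C(a)})\le\alpha\sum_a d_a^z|S_a|+\theta NR^z. \tag{2}$$

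Let $\eta=\theta/(6q^2)$. The bounded sample size $s$ below is fixed in the proof of Lemma 1.

> **Algorithm 2** (selection for size constraints)
>
> Let $\mathcal A$ be the partition of $X$ into kinds. Perform $\lceil\eta^{-5}\rceil$ *passes*, each as follows.
> 1. Set $\mathcal B=\mathcal A$. For each class $a$ and block $\beta\in\mathcal B$, guess whether $\beta$ is *dense for $a$*, meaning $|S_a\cap\beta|\ge\eta|\beta|$. If so, draw a sample $Q_{a,\beta}$ of $s$ independent uniform points of $\beta$.
> 2. For each part $C$ in turn, with $a$ ranging over the classes of $C$:
>    - For each $\gamma\in\mathcal A$, guess $|S_a\cap\gamma|$ rounded down to a multiple of $\eta^2N/|\mathcal A|$. Let $c_{a,\gamma}$ be the ceiling of this guess.
>    - Choose an option of largest load among those whose anchor $g_C$ satisfies $Q_{a,\beta}\subseteq B(g_C,d_a)$ for all samples and $|\mathrm{Ring}_a(g_C)\cap\gamma|\ge c_{a,\gamma}$ for all $\gamma$.
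>    - Choose $V_a\subseteq\mathrm{Ring}_a(g_C)$ with $|V_a\cap\gamma|=c_{a,\gamma}$ for all $\gamma$.
>    - Refine $\mathcal A$ by the sets $V_a$ and $B(g_C,\lambda d_a)$.
>
> Guess one pass and take its options. Decrease their cluster sizes, never below the bounds $b_i$, until the total load is $\mathbf w$.

Every partition here has a bounded number of blocks. The number of calls in each round of Algorithm 1 does not depend on the previous list. So the lists have size $h(k,\ell,\varepsilon)\,n^{O(\ell)}$, and the running times are as claimed.

## 3 Analysis

We first analyze the selection step, and then show that a successful selection lets us rebuild a solution.

**Lemma 1.** *For size constraints and any target, with noticeable probability Algorithm 2 returns fitting plans of total load $\mathbf w$ whose anchors match the target.*

*Proof.* **The good event.** Fix a block $\beta$ that is dense for $a$. With probability at least $\eta^s$, the sample $Q_{a,\beta}$ lies in $S_a$, and it is then a uniform sample of $S_a\cap\beta$. We also want every facility $g$ with $Q_{a,\beta}\subseteq B(g,d_a)$ to satisfy
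$$|(S_a\cap\beta)\setminus B(g,\lambda d_a)|\le\eta^2|S_a\cap\beta|. \tag{3}$$

For $\lambda=3$ this holds with $s=1$, because $S_a$ has diameter at most $2d_a$. For $\lambda=1$ we apply the net theorem [HW87] to the complements of balls. It states that in VC dimension $v$, with probability at least $1/2$, a uniform sample of $O(v\eta^{-2}\log(1/\eta))$ points of a finite set meets every range containing more than an $\eta^2$ fraction of that set.

So with noticeable probability all guesses are correct, all samples lie in their sets $S_a$, and (3) holds throughout. Assume this from now on.

**The load.** The target's option for $C$ always passes the tests. The chosen option therefore has at least the same load. Since the target has total load $\mathbf w$, the lower bounds sum to at most $\mathbf w$, and the final decrease is possible. It preserves (1) if we delete a point of $P_i$ whenever $|P_i|$ would exceed $\mathbf n_i$.

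**A stable pass.** For a partition $\mathcal A$, let $p_a^{\mathcal A}(x)$ be the density of $S_a$ in the block containing $x$. The energy $\sum_a\|p_a^{\mathcal A}\|_2^2$ lies in $[0,N]$. If $\mathcal A$ refines $\mathcal B$, their energies differ by $\sum_a\|p_a^{\mathcal A}-p_a^{\mathcal B}\|_2^2$.

Hence some pass raises the energy by at most $\eta^5N$. Assume that this pass is guessed. Let $\mathcal B$ be its initial partition, and write $p_a=p_a^{\mathcal B}$.

Let $\phi:X\to[0,1]$ satisfy $\sum_x\phi(x)\le N/\eta$ and be constant on the blocks of some partition $\mathcal A$ that occurs in this pass. By Cauchy–Schwarz,
$$\Bigl|\sum_{x\in S_a}\phi(x)-\langle p_a,\phi\rangle\Bigr|=|\langle p_a^{\mathcal A}-p_a,\phi\rangle|\le\sqrt{\eta^5N\cdot N/\eta}=\eta^2N. \tag{4}$$
If $\mathcal A$ is the partition from which $V_a$ was chosen, the accuracy of the counts $c_{a,\gamma}$ gives
$$\Bigl|\sum_{x\in V_a}\phi(x)-\langle p_a,\phi\rangle\Bigr|\le2\eta^2N. \tag{5}$$
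The counts also give $|V_a|\ge|S_a|-\eta^2N$, and $|V_a\cap\beta|\le|S_a\cap\beta|$ for every $\beta\in\mathcal B$.

**The sets $Y_a$.** Award each point of $\bigcup_aV_a$ to a class with the largest $d_a$ among those whose set $V_a$ contains it.

If $a$ loses a point in a block $\beta\in\mathcal B$ that is dense for $a$, give it an unused point of $\beta$ instead. Such points exist because $\sum_a|V_a\cap\beta|\le|\beta|$. Finally, drop the substitutes that lie outside $B(g_{C(a)},\lambda d_a)$.

Let $Y_a$ be what class $a$ now holds. These sets are disjoint, lie in the required balls and kinds, and satisfy $|Y_a|\le|S_a|$.

**Few points are missing.** Let $M_a$ be the union of the blocks dense for $a$, so that $|M_a|\le N/\eta$. Let $E=M_a\setminus B(g_{C(a)},\lambda d_a)$. By (4) and (3),
$$\eta|E|\le\langle p_a,\mathbf 1_E\rangle\le|S_a\cap E|+\eta^2N\le2\eta^2N.$$
So each class drops at most $2\eta N$ substitutes.

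A point that $a$ loses without substitution lies in $(V_a\setminus M_a)\cap V_b$, for a class $b$ of another part. There are two cases.

- If $V_b$ was chosen first, apply (5) to $a$ with $\phi=\mathbf 1_{V_b\setminus M_a}$. Here $\langle p_a,\phi\rangle\le\eta|V_b|$.
- If $V_a$ was chosen first, apply (5) to $b$ with $\phi=\mathbf 1_{V_a\setminus M_a}$. Here $\langle p_b,\phi\rangle\le\eta|S_b|$, because $V_a$ occupies at most an $\eta$ fraction of each block outside $M_a$.

In both cases the intersection has at most $3\eta N$ points. Altogether,
$$\sum_a(|S_a|-|Y_a|)\le(q\eta^2+2q\eta+3q^2\eta)N\le\theta N.$$

**Coverage.** We claim that every set $I$ of classes satisfies
$$\Bigl|\bigcup_{a\in I}V_a\Bigr|\ge(1-1/e)\sum_{a\in I}|S_a|-3q\eta^2N. \tag{6}$$
Number the parts in the order of processing. Let $v_i$ and $y_i$ be the sums of $\mathbf 1_{V_a}$ and of $p_a$ over the classes $a\in I$ of part $i$. Then $v_i$ is $\{0,1\}$-valued and $\sum_iy_i\le1$. Pointwise,
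$$\prod_i(1-y_i)-\prod_i(1-v_i)=\sum_i(v_i-y_i)(1-\phi_i),\qquad \phi_i=1-\prod_{j<i}(1-v_j)\prod_{j>i}(1-y_j).$$

The function $\phi_i$ is constant on the blocks used for part $i$. Its sum over $X$ is at most $N$, since $\phi_i\le\sum_{j<i}v_j+\sum_{j>i}y_j$. By (5) and the bound on $|V_a|$, the right side of the identity sums to at least $-3q\eta^2N$ over $X$. Since $1-\prod_i(1-y_i)\ge(1-1/e)\sum_iy_i$, inequality (6) follows.

**The cost.** Let $W$ be the sum of $d_a^z$ over all awarded points, where $a$ is the winning class. Apply (6) to $I=\{a:d_a^z>u\}$ and integrate over $u\in[0,R^z]$. This gives
$$W\ge(1-1/e)\sum_ad_a^z|S_a|-3q\eta^2NR^z.$$
An awarded point costs at most $d_a^z$, and a substitute costs at most $\lambda^zd_a^z$. The total cost is therefore at most
$$\lambda^z\sum_ad_a^z|S_a|-(\lambda^z-1)W\le\alpha\sum_ad_a^z|S_a|+24q\eta^2NR^z.$$
As $24q\eta^2\le\theta$, this proves (2). ∎

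The rest of the argument holds for all separable constraints. For a served point $x$, let $d_x$ be the distance to its center. For a solution $\mathcal S$, define
$$\Psi_\rho(\mathcal S)=\sum_{x:\,d_x\le\rho}d_x^z+\alpha\sum_{x:\,d_x>\rho}d_x^z.$$
This potential reserves the factor $\alpha$ for the scales that have not yet been processed. The loss is thus incurred only once over all stages.

**Definition.** A *state at stage $j$* is a feasible solution $\mathcal S$, a partition $\mathcal P$ of $[k]$ into parts, and a number $\rho\ge0$, such that:

1. the plan of $\mathcal S$ on each part belongs to $\mathcal L_j$;
2. centers of one part are within $\rho$ of each other, and centers of different parts are more than $K\rho$ apart;
3. $\Psi_\rho(\mathcal S)\le\alpha\,\mathsf{opt}+c_0jk^2\delta$, for a suitable absolute constant $c_0$.

An optimal solution with singleton parts and $\rho=0$ is a state at stage 0. For small $c$, every state with $j\le k$ has cost at most 10.

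Fix a state with at least two parts. Call a scale $u$ *sparse* if at most $\delta^2/u^z$ served points have $d_x>u/2$.

**Claim 1.** *There are sparse scales $r,R$ that Algorithm 1 tries, and a partition of $[k]$ into groups that is strictly coarser than $\mathcal P$, such that:*

- *$\rho\le r/2$ and $4kr\le R/4$;*
- *centers of different parts are at least $8kr$ apart;*
- *centers of one group are within $R/2$ of each other;*
- *centers of different groups are more than $K^2R$ apart.*

*Proof.* The sum of $u^z$ over all powers of two $u<2d_x$ is at most $8d_x^z$. The cost is at most 10, so any $J$ consecutive powers of two include a sparse one.

Let $\Delta>K\rho$ be the least distance between centers of different parts. Choose a sparse power of two $r\in[2\Delta/K,\Delta/(8k)]$.

There are fewer than $k^2$ distances between centers. So for some $\rho_0=K^{3i}\Delta$ with $0\le i\le k^2$, none of them lies in $(\rho_0,K^3\rho_0]$. Being within distance $\rho_0$ is then an equivalence relation on the centers. Its classes are the groups, and at least two parts merge.

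Finally, choose a sparse power of two $R\in[2\rho_0,2^{J+1}\rho_0]$. Then $2\Delta\le R\le K\rho_0$, which gives the remaining inequalities and $R/r\le K^{3k^2+2}$. ∎

Fix a group $G$. Let $\mathcal C$ be its parts, $o$ one of its centers, $X_G$ the set of points it serves, and $\mathbf w=\mathrm{pr}(X_G)$. We study a call of Combine with these arguments.

Let $o_C$ be the anchor of part $C$ in $\mathcal S$. A point $x$ served by $C$ is *near* if $D(x,o_C)\le r$, *far* if $D(x,o_C)>R$, and *middle* otherwise. Middle and far points have $d_x>r/2\ge\rho$, so there are at most $N$ of them. Far points have $d_x>R/2$, so there are at most $\tau$ of them.

**Claim 2.** *With probability at least $\theta^k/(2kn)$, both of the following hold.*

- *For each part $C$, all elements within distance $r$ of $o_C$ lie in one cell $Z_C^*$, which has color $C$.*
- *At most $2\tau$ middle points lie in other colored cells.*

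*Proof.* Let $\nu_C(u)$ count the elements within distance $ur$ of $o_C$. For fixed $t$, suppose that the first element within $(2t+1)r$ of $o_C$ lies within $(2t-1)r$ of it. Then all elements within $r$ of $o_C$ are mapped to that element. This happens with probability $\nu_C(2t-1)/\nu_C(2t+1)$.

These events are independent over $C$, because the balls involved are disjoint. The product of their probabilities over all $C$ and all $t\in[k]$ telescopes to at least $n^{-k}$. So for some $t$, they hold together with probability at least $1/n$.

The cells $Z_C^*$ are distinct, since cells have diameter at most $4kr$. They receive the right colors with probability at least $\theta^k$. Given this, the expected number of middle points in other colored cells is at most $k\theta N\le\tau$. Markov's inequality finishes the proof. ∎

Assume these events. Let $S$ be the set of middle points, without the at most $2\tau$ exceptions. Split $S$ into sets $S_a$ according to the serving part, the distance from its anchor, and the kind. For each part $C$, define:

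- $c_C$, the cost of its near points;
- $\mathbf t_C$, the profile of its middle and far points;
- $\mathbf e_C=\mathrm{pr}(S\cap Z_C^*)$, which is the profile of all points of $S$ with color $C$.

With noticeable probability, the guessed budgets satisfy, coordinatewise,
$$c_C\le\hat c_C\le c_C+\delta/k,\qquad \mathbf t_C\le\hat{\mathbf t}_C\le\mathbf t_C+\theta N,\qquad \mathbf e_C-\theta N\le\hat{\mathbf e}_C\le\mathbf e_C. \tag{7}$$
The plan of $\mathcal S$ on each part then fits, with its near points as the sets $P_i$. These plans and the sets $S_a$ form a target. The call is *successful* if, in addition, the anchors it returns match this target.

**Lemma 2.** *The plan output by a successful call can be realized with its exact profiles, using only points of $X_G$ and outliers of $\mathcal S$ in $B(o,4R)$. The contribution of the new clusters to $\Psi_{4R}$ exceeds the contribution of $G$ to $\Psi_\rho(\mathcal S)$ by at most $O(k\delta)$.*

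*Proof.* Take the sets $P_i$ from (1) and $Y_a$ from (2), and put $Y=\bigcup_aY_a$. Regard cluster $i$ as having vacancies of each label, as prescribed by $\mathbf n_i$. We fill them in four steps.

1. For each part $C$, with cell $Z$, assign $P_i$ to cluster $i$. Let $P=\bigcup_{i\in C}P_i$. Replace each point of $P\cap Y$ by an unused point of $Z\setminus(P\cup Y)$ with the same label. If none remains, drop the point.
2. For each part $C$, place the points of its sets $Y_a$ in its vacancies of the same label, as long as such vacancies remain.
3. Remove all points that $\mathcal S$ assigns to other groups.
4. Fill the remaining vacancies with unused points of $X_G$ that have the right labels.

Step 4 is possible because the total load is exactly $\mathrm{pr}(X_G)$. All points used in Steps 1 and 2 lie in $B(o,4R)$.

*Few vacancies reach Step 4.* The points of $Y\cap Z$ belong to classes whose kind has color $C$, so $\mathrm{pr}(Y\cap Z)\le\mathbf e_C$. By (1) and (7), Step 1 drops at most $\theta N$ points per part and label. After it, the vacancies of $C$ are at most $\mathbf t_C+2\theta N$, coordinatewise.

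Step 2 offsets $\mathbf t_C$, except for the far points, the exceptions of Claim 2, and the deficit in (2). It therefore leaves at most
$$\tau+2\tau+\theta N+2k\ell\theta N\le6\tau$$
vacancies. A point removed in Step 3 has $d_x>(K^2-4)R$, so there are at most $\tau$ such points. Step 4 thus fills at most $7\tau$ vacancies.

*The cost.* Each new center is within $4kr\le R/4$ of its anchor, and hence within $5R/4$ of $o$.

- Step 1 costs at most $\sum_Cc_C+\delta+N(4kr)^z=\sum_Cc_C+O(k\delta)$.
- Each $x\in S_a$ has $d_a\le(1+\delta)(d_x+r)$. Moving the points of $Y$ from anchors to actual centers adds at most $4kr$ to each distance. Both changes affect at most $N$ points. By (2) and Fact 1, Step 2 costs at most $\alpha\sum_{x\in S}d_x^z+O(k\delta)$.
- In Step 4, a point that is not far travels at most $3R$. These points cost $O(\tau R^z)=O(\delta^2)$ in total.
- In Step 4, a far point travels at most $d_x+2R$. By Fact 1, these points cost at most $\sum_{x\text{ far}}d_x^z+O(\delta)$.

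Only the last kind of assignment can be longer than $4R$ and receive weight $\alpha$ in $\Psi_{4R}$. All middle and far points have weight $\alpha$ in $\Psi_\rho(\mathcal S)$. The bound follows. ∎

**Proof of Theorem 1.** Fix a state at stage $j$ with at least two parts. By Claim 2, (7) and Lemma 1, each call for a group is successful with probability at least $1/n$ times a noticeable probability. With enough repetitions, a given group has no successful call with probability at most $1/(2k^2)$.

Apply Lemma 2 to all groups. Their balls $B(o,4R)$ are disjoint, so the new clusters are disjoint. Each group keeps its load, so the outlier profile is unchanged. New centers of one group are within $4R$ of each other. New centers of different groups are more than $(K^2-3)R\ge K\cdot4R$ apart. The new solution is therefore feasible, and the potential grows by $O(k^2\delta)$.

We obtain a state at stage $j+1$, with the groups as parts and with $\rho=4R$. It depends only on the random choices made so far, so the argument can be repeated.

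After at most $k-1$ stages, one part remains. With probability at least $1/2$, some list then contains the plan of a feasible solution of cost at most $\alpha\,\mathsf{opt}+O(k^3\delta)$. Step 3 of Algorithm 1 finds a solution that is at least as cheap. Since $\mathsf{opt}\ge1/4$, the ratio is $\alpha+O(\varepsilon)$, including the loss in preprocessing. Rescaling $\varepsilon$ proves the theorem. ∎

### Extension to labelled version

For separable constraints, a larger load need not be better, and loads cannot be trimmed. We must instead choose all options together so that their loads sum to $\mathbf w$. To make this tractable, we fix in advance each class's share of every point.

The shares are built from one random set $Z_a\subseteq X^a$ per class, drawn independently as follows.

- *General metrics.* Order $X^a$ at random, and map each $x\in X^a$ to the first point of $X^a\cap B(x,2d_a)$. Mark each point independently with probability $\eta/2$. Let $Z_a$ contain the points whose image is marked.
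- *Euclidean spaces.* Take a random linear map $\Pi$ into $O(\delta^{-2}\log(1/\eta))$ dimensions that preserves the length of any fixed vector within a factor $1\pm\delta/8$, except with probability $\eta/8$ [Ach03]. Tile the image space by cubes of diameter $\delta d_a/8$. Any point of that space is within $(1+\delta/8)d_a$ of at most $L$ cubes, where $L$ is bounded. Mark each cube independently with probability $\eta/(8L)$. Let $Z_a$ contain the points $x\in X^a$ for which $\Pi x$ is within $(1+\delta/8)d_a$ of a marked cube.

Fix a target, and write $B_a=X^a\cap B(o_{C(a)},\lambda d_a)$.

**Claim 3.** *If $|S_a|>\eta N$ and $|B_a|<N/\eta$, then with noticeable probability*
$$|S_a\setminus Z_a|\le\eta N\qquad\text{and}\qquad|(S\cap Z_a)\setminus B_a|\le\eta N. \tag{8}$$

*Proof.* In a general metric, the first point $y$ of $B_a$ lies in $S_a$ with probability at least $\eta^2$. In that case, every $x\in S_a$ has $y\in X^a\cap B(x,2d_a)\subseteq B_a$, so $x$ is mapped to $y$. Moreover, every point mapped to $y$ lies in $B_a$.

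Condition also on $y$ being marked. Then $S_a\subseteq Z_a$, while each point outside $B_a$ lies in $Z_a$ with probability at most $\eta/2$. Markov's inequality gives (8) with conditional probability at least $1/2$.

In the Euclidean case, condition on the cube containing $\Pi o_{C(a)}$ being marked. This event is independent of $\Pi$. A point of $S_a$ then misses $Z_a$ with probability at most $\eta/8$.

Except with probability $\eta/8$, a point of $X^a\setminus B_a$ has projected distance more than $(1+\delta)(1-\delta/8)d_a>(1+\delta/4)d_a$ from $o_{C(a)}$. It is then out of reach of that cube. The other cubes capture it with probability at most $\eta/8$. The expected total of the two quantities in (8) is thus at most $\eta N/4$, and Markov's inequality applies again. ∎

> **Algorithm 3** (selection for separable constraints)
> 1. Draw the sets $Z_a$, and form the partition of $X$ into at most $2^q$ blocks that they generate.
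> 2. For each class $a$ and block $\beta$, let $\pi_a(\beta)=|S_a\cap\beta|/|S\cap\beta|$, with $0/0=0$. Guess its value $\hat\pi_a(\beta)$ rounded down to a multiple of $\eta$. For $x\in\beta$, set $\omega_a(x)=\eta+(1-q\eta)\hat\pi_a(\beta)$.
> 3. For each class, guess a multiple $\kappa_a$ of $\eta N$ with $(q+3)\eta N\le|S_a|-\kappa_a\le(q+4)\eta N$.
> 4. Keep an option of $C$ only if its anchor satisfies $\omega_a\bigl(X^a\cap B(g_C,\lambda d_a)\bigr)\ge\kappa_a$ for all classes $a$ of $C$.
> 5. By dynamic programming over the at most $(n+1)^\ell$ partial loads, choose one kept option per part with total load $\mathbf w$.

**Lemma 3.** *For any target, with noticeable probability Algorithm 3 returns options of total load $\mathbf w$ whose anchors match the target, with $\alpha=\lambda^z$.*

*Proof.* Assume that the guesses are correct and that (8) holds whenever Claim 3 applies. Then $\sum_a\omega_a(x)\le1$ for every $x$. We check that $\omega_a(B_a)\ge\kappa_a$ for each class.

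- If $|S_a|\le\eta N$, then $\kappa_a\le0$.
- If $|B_a|\ge N/\eta$, then $\omega_a(B_a)\ge N\ge\kappa_a$.
- Otherwise (8) holds. The sum of $\pi_a$ over the points of $S\cap Z_a$ equals $|S_a\cap Z_a|$, and $\omega_a\ge\pi_a-(q+1)\eta$. Summing over $S\cap Z_a\cap B_a$ gives $\omega_a(B_a)\ge|S_a|-(q+3)\eta N\ge\kappa_a$.

So the target's options are kept, and Step 5 finds some choice.

For that choice, consider the flow problem in which class $a$ sends at most $|S_a|$ units into $X^a\cap B(g_{C(a)},\lambda d_a)$, and each point accepts at most one unit. The shares $\omega_a$, scaled down where necessary, give a fractional flow of value at least
$$\sum_a\kappa_a\ge|S|-q(q+4)\eta N\ge|S|-\theta N.$$
An integral maximum flow gives the sets $Y_a$. Their cost is at most $\lambda^z\sum_ad_a^z|S_a|$, which proves (2). ∎

**Proof of Theorem 2.** Repeat the proof of Theorem 1 with Lemma 3 in place of Lemma 1. Size constraints were used nowhere else. ∎

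**Proof of Corollary 3.** Let $F$ contain $k$ copies of the mean of every multiset of $\lceil\varepsilon^{-2}\rceil$ points of $X$. Consider a nonempty optimal cluster $Y$ with center $y$, and write its cost as $|Y|\bar d^{\,z}$. If $y\in Y$, then $y\in F$.

Otherwise, first-order optimality shows that $y$ is the mean of the distribution on $Y$ with weights proportional to $\|x-y\|^{z-2}$. This distribution has variance at most $\bar d^{\,2}$; for $z=1$ this follows from Cauchy–Schwarz. So the mean of some $\lceil\varepsilon^{-2}\rceil$ samples lies within $\varepsilon\bar d$ of $y$.

Restricting the centers to $F$ therefore costs a factor of at most $(1+\varepsilon)^z$. Now apply Theorem 2. The exponent $\ell$ in its running time comes only from the number of profiles, which is at most $(|X|+1)^\ell$. ∎

## 4 Conclusion and Open Problems

For separable constraints on a constant number of labels, the number of outliers can be removed from the parameter. This gives approximation schemes in Euclidean spaces and ratios $3+\varepsilon$ and $9+\varepsilon$ in general metrics. For size constraints, the ratios reach the hardness thresholds of plain $k$-median and $k$-means.

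We do not know whether $1+2/e+\varepsilon$ is achievable for all separable constraints. The obstacle is to choose the options adaptively, as in Algorithm 2, while meeting an exact total load, as in Algorithm 3. It also remains open whether the dependence on $k$ can be made single-exponential.

## References

- [Ach03] D. Achlioptas. Database-friendly random projections: Johnson–Lindenstrauss with binary coins. *JCSS*, 2003.
- [AISX23] A. Agrawal, T. Inamdar, S. Saurabh, J. Xue. Clustering what matters: Optimal approximation for clustering with outliers. arXiv:2212.00696.
- [AYZ95] N. Alon, R. Yuster, U. Zwick. Color-coding. *JACM*, 1995.
- [BFS21] S. Bandyapadhyay, F. Fomin, K. Simonov. On coresets for fair clustering in metric and Euclidean spaces and their applications. ICALP 2021.
- [BGI25] S. Bhore, A. Gadekar, T. Inamdar. Clustering under constraints: Efficient parameterized approximation schemes. arXiv:2504.06980.
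- [Bro97] A. Broder. On the resemblance and containment of documents. SEQUENCES 1997.
- [CEV07] V. Chepoi, B. Estellon, Y. Vaxès. Covering planar graphs with a fixed number of balls. *Discrete Comput. Geom.*, 2007.
- [CGKLL19] V. Cohen-Addad, A. Gupta, A. Kumar, E. Lee, J. Li. Tight FPT approximations for k-median and k-means. ICALP 2019.
- [CKR04] G. Călinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. *SIAM J. Comput.*, 2004.
- [CL19] V. Cohen-Addad, J. Li. On the fixed-parameter tractability of capacitated clustering. ICALP 2019.
- [DGI23] R. Dabas, N. Gupta, T. Inamdar. FPT approximations for capacitated/fair clustering with outliers. arXiv:2305.01471.
- [FK99] A. Frieze, R. Kannan. Quick approximation to matrices and applications. *Combinatorica*, 1999.
- [GJK20] D. Goyal, R. Jaiswal, A. Kumar. FPT approximation for constrained metric k-median/means. arXiv:2007.11773.
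- [HW87] D. Haussler, E. Welzl. ε-nets and simplex range queries. *Discrete Comput. Geom.*, 1987.
- [JK23] R. Jaiswal, A. Kumar. Clustering what matters in constrained settings. arXiv:2305.00175.
- [KLS18] R. Krishnaswamy, S. Li, S. Sandeep. Constant approximation for k-median and k-means with outliers via iterative rounding. STOC 2018.
- [MN07] M. Mendel, A. Naor. Ramsey partitions and proximity data structures. *J. Eur. Math. Soc.*, 2007.
- [OAI26] OpenAI. The approximation threshold for metric k-median. Preprint, github.com/openai/math, September 2026.

## A Tables

| Problem with outliers | Earlier work, time depends on $k$ and $m$ | This work, FPT in $k$ for every $m$ |
|---|---|---|
| Unconstrained, general metric | $1+2/e$ and $1+8/e$ [AISX23] | $1+2/e$ and $1+8/e$ |
| Hard capacities, general metric | $3$ and $9$ [JK23, DGI23] | $1+2/e$ and $1+8/e$ |
| $r$-gather and balanced, general metric | $3$ and $9$ [GJK20, JK23] | $1+2/e$ and $1+8/e$ |
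| Hard capacities, Euclidean | $1$ [JK23] | $1$ |
| Fair, $l$-diverse and strongly private, general metric | $3$ and $9$ [GJK20, JK23] | $3$ and $9$ |
| Fair, Euclidean | $1$ [BFS21] with [JK23] | $1$ |

**Table 1.** Ratios for $k$-median and $k$-means, with the additive $\varepsilon$ omitted. A single entry applies to both objectives. In the last two rows, our results assume a constant number of labels and hold for all separable constraints.
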